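\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\newtheorem*{theoremC}{Theorem~C}
\newtheorem*{theoremD}{Theorem~D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator*{\colim}{colim}
\def\Q{\mathbb Q}
\def\algs{\mathscr A}
\def\BG{\mathscr A_{\geq0}}
\def\Lcat{\hat{\mathscr L}}
\def\Lfun{\hat{\mathcal L}}
\def\Cfun{\mathcal C}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\RF{\mathbb RF}
\def\ho{\mathrm{ho}\,}
\def\bM{\overline M}
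\def\sd{\mathrm{sd}}

\title{The range of disconnected rational homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the commutative and the Lie models of Lazarev and Markl from spaces
with finitely many components to spaces with any non-measurable set of
components; this bound is optimal. We then prove a converse. If a space is
recovered from its model, and each component has a solvable fundamental group or
some Betti number at most one in positive degree, then the components are
nilpotent, rational and of finite type. As an application, a finite connected
complex is $\Q$-good if and only if its minimal model has finite type.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper asks which spaces can be recovered from their rational models. The
theory of Quillen and Sullivan \cite{Qu,Su}, in the form given to it by Bousfield
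and Gugenheim \cite{BG}, recovers connected nilpotent rational spaces of finite
type. Lazarev and Markl \cite[Theorems~C and~D]{LM} extended it to finite disjoint
unions of such spaces, using either $\mathbb Z$-graded commutative differential
graded algebras (cdgas) or complete differential graded Lie algebras (dglas). Their
theorems restrict both the number of components and the shape of each component.
We show that the first restriction can be dropped up to the first measurable
cardinal, and no further. We show that the second one is forced for a wide class
of spaces, which includes all spaces of finite rational cohomological dimension.

The first statement is a fairly direct consequence of the localization theorem of
\cite{LM} and of a classical observation on ultrafilters going back to Ulam
\cite{Ul}. Most of our work goes into the second. One has to show that the
realization of a minimal Sullivan algebra which is not of finite type has too much
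homology. Our main new tool is a theorem of automatic continuity. The simplices of
the realization form Polish spaces, and we prove that if its homology is countable,
then near the base point its chains can be contracted by \emph{continuous maps}.
Such a contraction can be applied to several nearby simplices at once. This gives
a vanishing statement for fibre powers, which fails as soon as the fibre of the
realization over a finite stage has infinite-dimensional continuous cohomology in
some degree.

The closest earlier results concern wedges. Ivanov and Mikhailov \cite{IM} proved
that $S^1\vee S^1$ is $\Q$-bad in the sense of Bousfield and Kan \cite{BK}.
Recently Golub \cite{Go} proved that $A\vee X$ is $\Q$-bad whenever
$H_1(A;\Q)\ne0$ and $X$ is not rationally acyclic. He needs no finiteness
assumption and locates the extra homology in an explicit degree, so his theorem is
not contained in ours. Both papers construct cycles and detect them in the
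coinvariants of a tensor square of $\Q[[t]]$. We need no wedge decomposition and
construct no cycles, but we need tensor powers of all orders, somewhat as in the
work of Bieri and Groves on metabelian groups \cite{BiG}. Baire's theorem was used
for a related purpose, in a different way, in \cite{IMp}.

Our converse also bears on a question of F\'elix, Halperin and Thomas \cite{FHT2},
as formulated in \cite[Question~1]{Zh}: if a minimal Sullivan algebra $\Lambda V$ is
a model of its own realization, must $V^n$ be finite-dimensional for $n\geq2$? We
obtain a positive answer under the hypotheses mentioned in the abstract. The
September 2024 version of \cite{Zh} asserts that finite type of $H(\Lambda V)$
suffices for $\Lambda V$ to be such a model. This conflicts with our results, and
already with \cite{IM}; the proof given there identifies the chains of an inverse
limit with the inverse limit of the chains.

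Maunder \cite{Ma} gave an unbased Lie version of \cite{LM}, again for finitely many
components. Buijs, F\'elix, Murillo and Tanr\'e \cite{BFMT} attach Lie models to
arbitrary simplicial sets, but they work in a different category, whose objects
are filtered rather than linearly compact.

We have not been able to prove the converse with no hypothesis at all.
Remark~\ref{open} describes what is left.

\subsection*{Notation and conventions}
The ground field is $\Q$, and homology has rational coefficients. A space is a
non-empty simplicial set, and $b_i(X)=\dim H_i(X)$. A graded vector space has
\emph{finite type} if it is finite-dimensional in each degree. Countable means at
most countable.

As in \cite{LM}, $\algs$, $\BG$ and $\algs_+$ are the model categories of
$\mathbb Z$-graded, non-negatively graded and augmented cdgas, and $\Lcat$ is the
model category of complete dglas, that is, of inverse limits of finite-dimensional
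nilpotent ones. The coproduct in $\Lcat$ is denoted by $*$. The disjoint product
$\g\sqcup0$ is obtained by freely adjoining a Maurer--Cartan element to $\g$ and
twisting by it, and $\g\sqcup\h=(\g\sqcup0)*\h$. We write $\Omega(X)$ for the
polynomial forms on $X$, $F(A)=\Hom(A,\Omega(\Delta^\bullet))$ for the realization
of a cdga, and $\RF$ for its derived functor. The Harrison and Chevalley--Eilenberg
functors are $\Lfun$ and $\Cfun$, and $\MC_\bullet=F\Cfun$. A cdga is
\emph{homologically connected} if $H^{<0}=0$ and $H^0=\Q$.

A minimal Sullivan algebra $M=(\Lambda V,d)$, $V=V^{\geq1}$, has finite type if $V$
does. A \emph{finite stage} of $M$ is a sub-cdga $\Lambda W$ with $W\subset V$
finite-dimensional, and its \emph{fibre} is $\Q\otimes_{\Lambda W}M$. We use the
following known results. References to \cite{LM} follow the version of January 5,
2014.

\begin{itemize}
\item[(R1)] The functors $\Omega$ and $\RF$ are inverse equivalences between the
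homotopy category of connected nilpotent rational spaces of finite type and the
full subcategory of $\ho\BG$ on the homologically connected cdgas with a minimal
model of finite type \cite[Theorem~9.4]{BG}. In particular, $M\to\Omega F(M)$ is a
quasi-isomorphism if $M$ has finite type.
\item[(R2)] Homologically connected objects of $\algs$ have minimal models, and
between homologically connected objects of $\BG$ the homotopy classes in $\BG$ and
in $\algs$ agree \cite[Lemma~3.4 and the proof of Proposition~3.5]{LM}.
\item[(R3)] For a cocycle $u\in A$, the set $[A[u^{-1}],D]_\algs$ maps bijectively
onto the set of classes in $[A,D]_\algs$ that send $[u]$ to an invertible element
\cite[Theorem~1.4]{LM}.
\item[(R4)] The functors $\Lfun$ and $\Cfun$ form a contravariant Quillen
equivalence between $\algs_+$ and $\Lcat$. Their values are cofibrant and both
counits are weak equivalences. There are a natural isomorphism
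$\Lfun(A\times\Q)\cong\Lfun(A)\sqcup0$ and a natural weak equivalence
$\Cfun(\g\sqcup0)\simeq\Cfun(\g)\times\Q$, where the products are augmented by the
second factor \cite[9.10, 9.15, 9.16, 9.19]{LM}. For a cofibrant $A$, the homology
of $\Lfun(A)$ is, up to a shift, dual to that of the indecomposables of $A$
\cite[Lemma~4.3]{LM}.
\item[(R5)] If $Y$ is connected, with finite Betti numbers and minimal model $M$,
then $Y\to F(M)$ is equivalent to the Bousfield--Kan completion $Y\to\Q_\infty Y$
\cite[Theorem~12.2]{BG}.
\end{itemize}

\section{Main results}

A set is \emph{non-measurable} if every countably complete ultrafilter on it is
principal. This means that it is smaller than every measurable cardinal. All sets
below the first strongly inaccessible cardinal are non-measurable, and it is
consistent with ZFC that all sets are.

\begin{definition}
A space is \emph{admissible} if its set of components is non-measurable and each
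component is nilpotent, rational and of finite type.

A cdga $A$ is \emph{admissible} if the following conditions hold. First,
$H^{<0}(A)=0$ and $H^0(A)\cong\Q^S$ for a non-empty non-measurable set $S$. Second,
the map $H(A)\to\prod_se_sH(A)$ is bijective, where $e_s$ are the primitive
idempotents. Third, for cocycles $u_s$ representing $e_s$, the minimal models of the
algebras $A[u_s^{-1}]$ have finite type.
\end{definition}

For finite $S$ the second condition is automatic, and by
\cite[Proposition~4.4]{LM} we recover the objects of \cite[Theorem~C]{LM}.

\begin{theoremA}
The functor $\Omega$ and the inclusion $\BG\subset\algs$ induce equivalences (the
first one contravariant) between
\begin{itemize}
\item[--] the homotopy category of admissible spaces,
\item[--] the full subcategory of $\ho\BG$ on the admissible cdgas, and
\item[--] the full subcategory of $\ho\algs$ on the admissible cdgas.
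\end{itemize}
\end{theoremA}

No other choice of models admits a measurable set of components, see
Remark~\ref{nofunctor}. For a family $(\g_s)_{s\in S}$ of complete dglas and a
distinguished index $o\in S$, define the \emph{disjoint product}
$\bigsqcup_s\g_s$ as the coproduct in $\Lcat$ of $\g_o$ and of all $\g_s\sqcup0$,
$s\ne o$.

\begin{theoremB}
The functors $\Lfun\Omega$ and $\MC_\bullet$ are inverse equivalences between
\begin{itemize}
\item[--] the homotopy category of pointed admissible spaces, and
\item[--] the full subcategory of $\ho\Lcat$ on the disjoint products of
non-measurable families of cofibrant non-negatively graded complete dglas with
homology of finite type.
\end{itemize}
\end{theoremB}

To state the converse, call $X$ \emph{reflexive} if the unit
$\eta_X:X\to\RF\,\Omega(X)$ is a weak equivalence. By (R4), for pointed $X$ this
unit is also the unit $X\to\MC_\bullet\Lfun\Omega(X)$. The reflexive spaces thus
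form the largest class on which either adjunction restricts to an equivalence.

\begin{theoremC}
Let $X$ be a space each of whose components either has a solvable fundamental
group, or has $b_i\leq1$ for at least one $i\geq1$. Then $X$ is reflexive if and
only if it is admissible.
\end{theoremC}

The hypothesis holds for every admissible space, and for every space of finite
rational cohomological dimension. Theorem~C rests on the following statement, which
has no hypothesis on the fundamental group or on the Betti numbers.

\begin{theoremD}
Let $M$ be a minimal Sullivan algebra of countable dimension. If $H_q(F(M))$ has
countable dimension for all $q$, then the fibre of every finite stage of $M$ has
cohomology of finite type.
\end{theoremD}

Recall that $Y$ is \emph{$\Q$-good} if $Y\to\Q_\infty Y$ is a rational homology
equivalence, and \emph{$\Q$-bad} otherwise.

\begin{corollary}\label{good}
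Let $Y$ be a connected space with finite Betti numbers such that $\pi_1Y$ is
solvable or $b_i(Y)\leq1$ for some $i\geq1$; for instance, a finite connected
complex. Then $Y$ is $\Q$-good if and only if its minimal model has finite type. If
$Y$ is $\Q$-bad, then some $H_q(\Q_\infty Y)$ has uncountable dimension.
\end{corollary}

\begin{corollary}\label{euler}
A finite connected complex with $b_1>0$ and non-zero Euler characteristic is
$\Q$-bad.
\end{corollary}

Theorem~A is proved in Section~\ref{products} and Theorem~B in
Section~\ref{lie}. The proof of Theorem~D occupies
Sections~\ref{continuity}--\ref{proofD}. Theorem~C and the corollaries are deduced
in Section~\ref{proofC}.

\part{Infinitely many components}

\section{Maps out of infinite products and proof of Theorem~A}
\label{products}

We begin with the classical lemma that explains the bound on $S$.

\begin{lemma}\label{ulam}
Every algebra homomorphism $\Q^S\to\Q$ is the evaluation at a point if and only if
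$S$ is non-measurable.
\end{lemma}

\begin{proof}
A homomorphism $\varphi$ defines an ultrafilter
$\mathcal U=\{T:\varphi(1_T)=1\}$. For $f\in\Q^S$, the indicator function of the
set $\{f\ne\varphi(f)\}$ is a multiple of $f-\varphi(f)$. Hence $f$ takes the value
$\varphi(f)$ on a member of $\mathcal U$. Applied to integer-valued functions, this
shows that $\mathcal U$ is countably complete. Conversely, as $\Q$ is countable,
the same rule defines a homomorphism for any countably complete ultrafilter.
Evaluations correspond to principal ultrafilters.
\end{proof}

\begin{proposition}\label{maps}
Let $D$ and $A_s$, $s\in S$, be homologically connected cdgas, with $S$
non-measurable, and put $A=\prod_sA_s$. The projections induce a bijection
\[
\coprod_{s\in S}[A_s,D]_\algs\cong[A,D]_\algs .
\]
If all the algebras are non-negatively graded, the same holds in $\BG$.
\end{proposition}

\begin{proof}
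By Lemma~\ref{ulam}, a class in $[A,D]_\algs$ sends exactly one idempotent $e_s$ to
$1$ and the others to $0$. Since $A[e_s^{-1}]=A_s$, the first statement follows from
(R3).

For the second, let $A'\to A$ be a cofibrant replacement in $\BG$. Its
$0$-cocycles form the algebra $\Q^S$, and $e_sA'\to A_s$ is a quasi-isomorphism. The
quotient $e_sA'$ of $A'$ is cofibrant. Indeed, given an acyclic fibration $E\to E'$
and a map $e_sA'\to E'$, lift the composite $A'\to E'$ to $E$. As $E\to E'$ is
bijective on $0$-cocycles, the lift sends $e_s$ to $1$, and so it factors through
$e_sA'$. By Lemma~\ref{ulam}, every map from $A'$ to $D$, or to the path object
$D\otimes\Omega(\Delta^1)$, factors through exactly one $e_sA'$. The statement
follows.
\end{proof}

\begin{proof}[Proof of Theorem~A]
Localization is exact, so an admissible $A$ is quasi-isomorphic to
$\prod_sA[u_s^{-1}]$. By (R2), the admissible cdgas in either category are
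therefore, up to weak equivalence, the non-measurable products of minimal Sullivan
algebras of finite type. Since $\Omega$ takes disjoint unions to products, (R1)
shows that both functors are essentially surjective.

All cdgas are fibrant, so products are homotopy products. For homologically
connected factors, Proposition~\ref{maps} gives
\[
\Big[\prod_sA_s,\prod_tD_t\Big]\cong\prod_t\coprod_s[A_s,D_t]
\]
in both categories. For connected spaces we likewise have
$[\coprod_tY_t,\coprod_sX_s]\cong\prod_t\coprod_s[Y_t,X_s]$. Full faithfulness thus
reduces to the connected case, which is (R1) and (R2).
\end{proof}

\begin{proposition}\label{components}
A space is reflexive if and only if its set of components is non-measurable and
each component is reflexive.
\end{proposition}

\begin{proof}
Let $X_s$, $s\in S$, be the components of $X$. Suppose that $S$ is non-measurable.
For a connected space $K$, adjunction and Proposition~\ref{maps} give
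\[
[K,\RF\,\Omega X]\cong\coprod_s[\Omega X_s,\Omega K]
\cong\Big[K,\coprod_s\RF\,\Omega X_s\Big].
\]
Hence $\coprod_s\RF\,\Omega X_s\to\RF\,\Omega X$ is a weak equivalence, and it
identifies $\eta_X$ with the disjoint union of the maps $\eta_{X_s}$.

Otherwise, take $\varphi:\Q^S\to\Q$ which is not an evaluation, and a vertex in each
component. The composite $\Omega(X)\to\Q^S\to\Q$ induces $\varphi$ on $H^0$. It
therefore defines a component of $\RF\,\Omega(X)$ which $\eta_X$ misses.
\end{proof}

\begin{rem}\label{nofunctor}
Suppose that $\Theta$ is any fully faithful contravariant functor from the category
of the three discrete spaces $*$, $\{0,1\}$ and $S$ to $\ho\algs$, with
$\Theta(*)=\Q$. Then $S$ is non-measurable. Indeed, the points of a set $T$ define a
natural morphism $\epsilon_T:\Theta(T)\to\Q^T$. If $\varphi:\Q^S\to\Q$ is not an
evaluation, fullness gives $\varphi\epsilon_S=\Theta(s)$ for some $s\in S$. Let
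$f:S\to\{0,1\}$ be the indicator function of $s$. Then $\varphi f^*$ is the
evaluation at $0$, so
$\Theta(1)=\Theta(s)\Theta(f)=\varphi f^*\epsilon_{\{0,1\}}=\Theta(0)$. This
contradicts faithfulness.
\end{rem}

\section{Infinite disjoint products and proof of Theorem~B}
\label{lie}

Let $A_s$, $s\in S$, be augmented cdgas, and augment $\prod_sA_s$ through the factor
$A_o$. The result is the product in $\algs_+$ of $A_o$ and of the algebras
$A_s\times\Q$, $s\ne o$. By adjointness $\Lfun$ takes products to coproducts, so
(R4) gives
\begin{equation}\label{Lprod}
\Lfun\Big(\prod_sA_s\Big)\cong\bigsqcup_s\Lfun(A_s).
\end{equation}

\begin{proof}[Proof of Theorem~B]
Admissible spaces are reflexive by (R1) and Proposition~\ref{components}. Hence
$\Lfun\Omega$ is fully faithful on pointed admissible spaces, with left inverse
$\MC_\bullet$. It remains to find its essential image.

Let $A_s$ be the minimal models of the components of such a space $X$, with $o$ the
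component of the base point. By \eqref{Lprod}, $\Lfun\Omega(X)$ is weakly equivalent
to $\bigsqcup_s\Lfun(A_s)$. By (R4), each $\Lfun(A_s)$ is cofibrant and
non-negatively graded, with homology of finite type.

Conversely, let $(\g_s)$ be a family as in the theorem and put $A_s=\Cfun(\g_s)$.
This is a connected cofibrant cdga whose indecomposables are $\Sigma\g_s^*$, so its
minimal model has finite type. The counit $\Lfun(A_s)\to\g_s$ is a surjective weak
equivalence, and it splits because $\g_s$ is cofibrant. Thus $\g_s\sqcup0$ is a
retract of $\Lfun(A_s\times\Q)$ and is cofibrant. The map
$\Lfun(A_s)\sqcup0\to\g_s\sqcup0$ is a weak equivalence by (R4). A coproduct of weak
equivalences between cofibrant objects is a weak equivalence, so
\[
\bigsqcup_s\g_s\simeq\Lfun\Big(\prod_sA_s\Big)\simeq
\Lfun\Omega\Big(\coprod_sF(A_s)\Big)
\]
by \eqref{Lprod} and (R1). The space on the right is admissible.
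\end{proof}

\part{The converse}

Until the end of Section~\ref{proofD}, $M=(\Lambda V,d)$ is a minimal Sullivan
algebra of countable dimension and $X=F(M)$. We choose a homogeneous basis
$v_1,v_2,\dots$ of $V$ such that $dv_n\in\Lambda(v_1,\dots,v_{n-1})$, and put
\[
M_n=\Lambda(v_1,\dots,v_n),\qquad \bM_n=\Q\otimes_{M_n}M,\qquad X^{(n)}=F(M_n).
\]
If $V$ is finite-dimensional, these sequences are eventually constant. Any given
finite stage can be made one of the $M_n$: extend it to an exhaustive chain of finite
stages and refine the chain by the Sullivan filtration.

The space $X$ is the limit of the $X^{(n)}$, and $X^{(0)}$ is a point. Each
$X^{(n)}$ has one vertex and countably many simplices. The map
$X^{(n)}\to X^{(n-1)}$ is a principal fibration whose group, formed by the closed
forms of degree $|v_n|$, is a $K(\Q,|v_n|)$; see \cite[\S17]{FHT}.

\section{Automatic continuity of chain contractions}
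\label{continuity}

For a finite simplicial set $L$, the set $X(L)=\Hom(L,X)$ is the limit of the
countable sets $\Hom(L,X^{(n)})$. It is thus a complete separable ultrametric space,
whose balls are the fibres of the projections. This applies to $X_q=X(\Delta^q)$.
Since $X\to X^{(n)}$ is a Kan fibration, we have:
\begin{equation}\label{open-map}
\parbox{.82\textwidth}{if an inclusion $L\subset L'$ of finite simplicial sets is a
weak equivalence, then $X(L')\to X(L)$ maps balls onto balls, and so is an open
surjection.}
\end{equation}
In particular, the face maps $d_i$ are open surjections.

For a pointed topological space $(P,y)$, let $G_q(P,y)$ be the vector space with
basis the germs at $y$ of continuous maps $P\to X_q$. These spaces form a chain
complex with $\partial=\sum_i(-1)^id_i$, which is contravariant in $(P,y)$. We write
$a\equiv b$ if $a-b$ is a linear combination of constant germs. Let $*\in X_q$ be the
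degeneracy of the vertex. Our goal is the following.

\begin{theorem}\label{contraction}
If $H_q(X)$ has countable dimension for all $q$, then there are elements
$\Phi_q\in G_{q+1}(X_q,*)$, $q\geq0$, such that, with $\Phi_{-1}=0$,
\[
\partial\Phi_q+\sum_{i=0}^q(-1)^i\,\Phi_{q-1}\circ d_i\equiv\mathrm{id}_{X_q}.
\]
\end{theorem}

We first construct a contraction at generic simplices, and then move all simplices
into generic position by a subdivision. We need three facts about Polish spaces.

\begin{itemize}
\item[(D1)] A Baire measurable map is continuous on a dense $G_\delta$ set
\cite[8.38]{Ke}.
\item[(D2)] If $T\subset P\times P'$ is Borel, then there is a map from the projection
of $T$ to $P'$ whose graph lies in $T$ and which is measurable for the
$\sigma$-algebra generated by the analytic sets (Jankov--von Neumann,
\cite[18.1]{Ke}).
\item[(D3)] The preimage of an analytic set under a Baire measurable map has the
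Baire property. Indeed, analytic sets arise from closed ones by the Souslin
operation, which preserves the Baire property \cite[25.7, 29.14]{Ke}.
\end{itemize}

\begin{lemma}\label{generic}
Under the assumption of Theorem~\ref{contraction}, there are dense $G_\delta$ sets
$D_q\subset X_q$, and elements $h_x\in G_{q+1}(D_q,x)$ for $x\in D_q$, such that
\begin{itemize}
\item[(a)] $d_i(D_q)\subset D_{q-1}$, and $D_q$ is dense in the fibre
$d_q^{-1}(y)$ of the last face map for every $y\in D_{q-1}$;
\item[(b)] $\partial h_x+\sum_i(-1)^ih_{d_ix}\circ d_i\equiv j_x$, where $j_x$ is the
germ of the inclusion $D_q\subset X_q$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C_q=\Q[X_q]$ be the unnormalized chains. Choose a space $R_q\subset C_q$ of
cycles mapping isomorphically onto $H_q(X)$. It is a countable set, which we
regard as discrete. Let $E_q=\coprod_{s\geq0}(\Q\times X_q)^s$, with $\Q$ discrete,
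be the Polish space of formal expressions, and let $|e|\in C_q$ be the chain defined
by $e\in E_q$.

We construct Baire measurable maps $h_q:X_q\to E_{q+1}$ and $r_q:X_q\to R_q$ such
that
\begin{equation}\label{pointwise}
\partial|h_q(x)|+\sum_i(-1)^i|h_{q-1}(d_ix)|=x-r_q(x)\quad\text{for all }x\in X_q,
\end{equation}
where the sum is omitted for $q=0$. Suppose this is done below degree $q$. Let
$e(x)\in E_q$ be the evident expression for $x-\sum_i(-1)^i|h_{q-1}(d_ix)|$. The map
$e$ is Baire measurable, because the $d_i$ are continuous and open. By induction,
$\partial|e(x)|=r_{q-1}(\partial x)$, with $r_{q-1}$ extended linearly. This is a
boundary lying in $R_{q-1}$, so $|e(x)|$ is a cycle. The set
\[
\{(e,e',r)\in E_q\times E_{q+1}\times R_q:\ |e|=\partial|e'|+r\}
\]
is Borel: once the coefficients and $r$ are fixed, the condition depends only on
which of finitely many simplices coincide. Its projection to $E_q$ contains all
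expressions of cycles. Compose $e$ with a selector given by (D2). By (D3) the result
$(h_q,r_q)$ is Baire measurable, and it satisfies \eqref{pointwise}.

By (D1), choose a dense $G_\delta$ set $D_q$ on which $h_q$, $r_q$ and all
$h_{q-1}d_i$ are continuous. Cover $D_q$ by countably many relatively open sets on
which $r_q$ and the lengths and coefficients of these expressions are constant. On
each of them, \eqref{pointwise} is a linear relation with constant coefficients
between the values of finitely many continuous maps $\psi_l$ to $X_q$. The sets
$\{\psi_l=\psi_{l'}\}$ are relatively closed, so their boundaries are nowhere dense.
Shrink $D_q$ to a dense $G_\delta$ set avoiding all these boundaries. Then two of the
$\psi_l$ agree at a point of $D_q$ only if their germs agree there. Hence
\eqref{pointwise} holds as a relation between germs, and this remains true on any
smaller set.

To arrange (a), we use the Kuratowski--Ulam argument. If $O\subset X_q$ is open and
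dense and $U$ is a ball, then $d_q(U\cap O)$ is open and dense in $d_q(U)$. There
are countably many balls, so $O$ is dense in $d_q^{-1}(y)$ for comeagre many $y$. By
Baire's theorem the same holds for any dense $G_\delta$ set in place of $O$. Now
replace all $D_q$ simultaneously by dense $G_\delta$ subsets of
\[
D_q\cap\bigcap_id_i^{-1}(D_{q-1})\cap
\{y: D_{q+1}\text{ is dense in }d_{q+1}^{-1}(y)\}.
\]
Repeat this countably many times and take intersections. By Baire's theorem in the
fibres, the resulting sets satisfy (a). The germs $h_x$ defined by $h_q$ satisfy
(b).
\end{proof}

The next lemma is a selection theorem of a familiar kind.

\begin{lemma}\label{selection}
Let $\pi:E\to P$ be a continuous open surjection of complete separable ultrametric
spaces, and let $O_1,O_2,\dots\subset E$ be open sets, each dense in every fibre of
$\pi$. Then $\pi$ has a continuous section with values in $\bigcap_jO_j$.
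\end{lemma}

\begin{proof}
We construct successively finer partitions $\mathcal P_j$ of $P$ into clopen sets,
and for $U\in\mathcal P_j$ a clopen set $B_U\subset E$ with $U\subset\pi(B_U)$. Start
with $\mathcal P_0=\{P\}$ and $B_P=E$. If $U'\in\mathcal P_{j-1}$, every fibre over
$U'$ meets $B_{U'}\cap O_j$. So $U'$ is covered by the open sets $\pi(B)$, where $B$
runs over the balls of diameter at most $2^{-j}$ in $B_{U'}\cap O_j$. Refine this
cover to a clopen partition of $U'$, and assign to each piece $U$ a corresponding
ball $B_U$.

For $y\in P$, the nested sets $B_U$ with $y\in U$ meet in a single point $s(y)$. It
lies in every $O_j$, and in the closed set $\pi^{-1}(y)$, which all these sets meet.
The map $s$ is continuous since $s(U)\subset B_U$.
\end{proof}

For a non-empty finite totally ordered set $\tau$, let $T(\tau)$ be the following
ordered simplicial complex. Its vertices are the elements of $\tau$ and symbols
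$b_\sigma$ for $\emptyset\ne\sigma\subset\tau$. Its simplices are the non-empty sets
\[
\rho\cup\{b_{\sigma_0},\dots,b_{\sigma_k}\},\qquad
\rho\subset\sigma_0\subsetneq\dots\subsetneq\sigma_k\subset\tau,\quad k\geq-1,
\]
ordered as written. It contains the simplex $\Delta^\tau$ and, as the part with
$\rho=\emptyset$, the barycentric subdivision $\Sd(\tau)$. It is the cone with last
vertex $b_\tau$ over
\[
T'(\tau)=\Delta^\tau\cup\bigcup_{\sigma\subsetneq\tau}T(\sigma).
\]
The complex $T'(\tau)$ is obtained from $\Delta^\tau$ by attaching cones over the
$T'(\sigma)$ in order of increasing size. By induction it is contractible. For
$\tau=\{0,\dots,q\}$ we write $T_q$, $T'_q$ and $\Sd_q$, and we denote the coface
inclusions by $\delta^i$.

\begin{lemma}\label{subdivide}
There are continuous maps $s_q:X_q\to X(T_q)$ such that $s_q(x)|_{\Delta^q}=x$,
$s_q(x)\circ\delta^i=s_{q-1}(d_ix)$, and $s_q(x)$ sends every non-degenerate
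$k$-simplex of $\Sd_q$ into $D_k$.
\end{lemma}

\begin{proof}
By induction, $x$ and the maps $s_{q-1}(d_ix)$ glue to an element
$s'(x)\in X(T'_q)$, which depends continuously on $x$. Put
\[
E=\{g\in X(T_q):\ g|_{T'_q}=s'(g|_{\Delta^q})\}.
\]
This is a closed subset of $X(T_q)$. The restriction $\pi:E\to X_q$ is a pullback of
$X(T_q)\to X(T'_q)$, so it is an open surjection by \eqref{open-map}.

Let $b$ be the cone point. It is sent to $D_0=X_0$ in any case. The other simplices
of $\Sd_q$ outside $T'_q$ are the cones $\rho b$, where $\rho$ is a $(k-1)$-simplex
of $\Sd_q\cap T'_q$, $k\geq1$. The complex $T'_q\cup\rho b$ is contractible. By
\eqref{open-map}, evaluation on $\rho b$ is therefore an open surjection
\[
\pi^{-1}(x)\longrightarrow d_k^{-1}\big(s'(x)(\rho)\big).
\]
We have $s'(x)(\rho)\in D_{k-1}$ by induction. By Lemma~\ref{generic}(a), the
condition $g(\rho b)\in D_k$ thus defines a $G_\delta$ subset of $E$ which is dense
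in every fibre. Lemma~\ref{selection} gives the required section $s_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{contraction}]
Let $[q]$ be the top simplex of $\Delta^q$. Since $\Sd_q$ and $T_q$ are contractible,
the method of acyclic models gives combinations of non-degenerate simplices
$\sd_q\in C_q(\Sd_q)$ and $t_q\in C_{q+1}(T_q)$ with
\[
\partial\,\sd_q=\sum_i(-1)^i\delta^i\sd_{q-1},\qquad
\partial t_q+\sum_i(-1)^i\delta^it_{q-1}=[q]-\sd_q .
\]
For a non-degenerate simplex $\rho$ of $T_q$, let $\iota_q(\rho)$ be the germ at $*$
of the map $x\mapsto s_q(x)(\rho)$. If $\rho$ is a $k$-simplex of $\Sd_q$, this map
takes values in $D_k$, so we may define
\[
\kappa_q(\rho)=h_{s_q(*)(\rho)}\circ\iota_q(\rho)\in G_{k+1}(X_q,*).
\]
Extend $\iota_q$ and $\kappa_q$ linearly. Then $\iota_q$ is a chain map, and
$\partial\kappa_q(\rho)+\kappa_q(\partial\rho)\equiv\iota_q(\rho)$ by
Lemma~\ref{generic}(b). Moreover,
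$\iota_q(\delta^i\rho)=\iota_{q-1}(\rho)\circ d_i$, and the same holds for $\kappa$.
For $\Phi_q=\iota_q(t_q)+\kappa_q(\sd_q)$ we obtain
\[
\partial\Phi_q+\sum_i(-1)^i\Phi_{q-1}\circ d_i
\equiv\iota_q([q]-\sd_q)+\iota_q(\sd_q)=\mathrm{id}_{X_q}.\qedhere
\]
\end{proof}

\section{A vanishing theorem for fibre powers}
\label{powers}

For $a\in M^e$, let $c_a$ be the cochain on $X$ given by
$c_a(x)=\int_{\Delta^e}x(a)$. It is a locally constant function on $X_e$, because
$a$ lies in some $M_n$. By Stokes' formula, $a\mapsto c_a$ is a cochain map. By (R1)
and the de~Rham theorem it induces isomorphisms $H(M_n)\cong H^*(X^{(n)})$. The
following lemma holds for every minimal Sullivan algebra of countable dimension.

\begin{lemma}\label{compact}
Let $a\in M^e$, $e\geq1$, be a cocycle. If $c_a$ is the coboundary of a locally
constant cochain, then $a$ is exact.
\end{lemma}

\begin{proof}
We construct a tower of \emph{finite} simplicial sets $K^{(n)}$ with compatible maps
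$K^{(n)}\to X^{(n)}$ whose relative homology vanishes in degrees $\leq e$. Let
$K^{(0)}$ be a point. Given $K^{(n-1)}$, put
\[
E=K^{(n-1)}\times_{X^{(n-1)}}X^{(n)}.
\]
The fibration $X^{(n)}\to X^{(n-1)}$ is principal with connected group. By the Serre
spectral sequence, the relative homology of $E\to X^{(n)}$ vanishes in degrees
$\leq e$.

Let $k=|v_n|$. As $K^{(n-1)}$ is finite, the class in $H^{k+1}(K^{(n-1)};\Q)$ that
classifies $E$ comes from a class with coefficients in $\frac1r\mathbb Z$ for some
$r$. The latter defines a principal $K(\mathbb Z,k)$-fibration $E'$ over
$K^{(n-1)}$ and a rational homology equivalence $E'\to E$. The base and the fibre of
$E'$ have the homotopy type of CW complexes with finite skeleta, hence so does $E'$.
Its $e$-skeleton is homotopy equivalent to a finite polyhedron. Simplicial
approximation now gives a finite simplicial set $K^{(n)}$ and a map $K^{(n)}\to E$
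with no relative homology in degrees $\leq e$. This completes the construction.

Put $K=\lim K^{(n)}$. Each $K_q$ is profinite, and $K_q\to X_q$ is continuous. By
compactness, the complex of locally constant cochains on $K$ is the colimit of the
cochain complexes of the $K^{(n)}$. The assumption therefore implies that, for large
$n$, we have $a\in M_n$ and $c_a$ is a coboundary on $K^{(n)}$. The map
$H^e(M_n)=H^e(X^{(n)})\to H^e(K^{(n)})$ is injective, so $a$ is exact.
\end{proof}

\begin{proposition}\label{vanishing}
Assume that $H_q(X)$ has countable dimension for all $q$. For every $m\geq0$ and
$e\geq1$ there is $N\geq m$ such that, for all $p\geq1$, the map
\[
H^e\big(\underbrace{M\otimes_{M_m}\dots\otimes_{M_m}M}_{p}\big)
\longrightarrow H^e\big(\bM_N^{\,\otimes p}\big)
\]
is zero.
\end{proposition}

\begin{proof}
Let $Y=F(\bM_N)$ be the fibre of $X\to X^{(N)}$. As $N$ grows, the sets $Y_q$ form a
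basis of neighbourhoods of $*$ in $X_q$. Take $\Phi_{e-1}$ and $\Phi_e$ from
Theorem~\ref{contraction}, and choose representatives of the finitely many germs
occurring in them. For large $N$ the following conditions hold. These
representatives $\varphi$ are defined on $Y_{e-1}$ and on $Y_e$ respectively. Their
composites with the projection to the discrete sets $X^{(m)}_q$ are constant. The
relation of Theorem~\ref{contraction} for $q=e$ holds in the vector space with basis
the continuous maps $Y_e\to X_e$.

Let $X^{[p]}$ be the $p$-th fibre power of $X$ over $X^{(m)}$. The map of algebras in
the statement is realized by the inclusion $Y^p\subset X^{[p]}$. Each $\varphi$
gives a continuous map
\[
\varphi^{\times p}:Y_q^p\longrightarrow X^{[p]}_{q+1},\qquad
(y_1,\dots,y_p)\longmapsto(\varphi(y_1),\dots,\varphi(y_p)).
\]
The assignment $\varphi\mapsto\varphi^{\times p}$ is compatible with composition, and
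preserves identities and constant maps. We extend it linearly to formal
combinations. It then turns our relation into the relation
\[
\partial\Phi_e^{\times p}+\sum_i(-1)^i\Phi_{e-1}^{\times p}\circ d_i
\equiv\big(Y_e^p\hookrightarrow X_e^{[p]}\big).
\]

Let $a$ be a cocycle of degree $e$ in the tensor power of $M$ over $M_m$. Evaluating
the cocycle $c_a$ on this relation, we see that on $Y^p$ it differs by a constant
from the coboundary of the locally constant cochain $c_a\circ\Phi_{e-1}^{\times p}$.
The constant cochains form the cochain complex of a point, so a constant cocycle of
positive degree is the coboundary of a constant. Now apply Lemma~\ref{compact} to
the minimal Sullivan algebra $\bM_N^{\,\otimes p}$.
\end{proof}

\section{Tensor powers of modules and proof of Theorem~D}
\label{proofD}

Let $\g$ be a finite-dimensional nilpotent Lie algebra and $I$ the augmentation ideal
of $U\g$. For a $\g$-module $E$, let $E[n]$ be the subspace annihilated by $I^n$. In
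this section all modules are locally nilpotent, that is, $E=\bigcup_nE[n]$. Recall
that Artinian modules are closed under subquotients and extensions. In particular,
the tensor product of an Artinian module and a finite-dimensional one is Artinian.

\begin{lemma}\label{artin}\
\begin{enumerate}
\item A module $E$ is Artinian if and only if the space $E^\g$ of invariants is
finite-dimensional. In this case $H^*(\g;E)$ has finite type.
\item If all tensor powers of $E$ are Artinian, then $E$ is finite-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mathcal O=\colim_n(U\g/I^n)^*$. Its dual is the completion $\hat U\g$, which is
Noetherian: its associated graded algebra is a quotient of the enveloping algebra of
the finite-dimensional Lie algebra $\mathrm{gr}\,\g$. Taking annihilators, we see
that $\mathcal O$ is Artinian. Moreover, $\mathcal O$ is the ring of polynomial
functions on the group $\exp\g$, and $C^*(\g;\mathcal O)$ is its polynomial de~Rham
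complex. Hence $H^*(\g;\mathcal O)=\Q$.

If $E$ is Artinian, then so is the trivial module $E^\g$, which is thus
finite-dimensional. Conversely, suppose that $\dim E^\g=s<\infty$, and choose a
linear projection $\lambda:E\to E^\g$. The module map $E\to\mathcal O^s$,
$x\mapsto(u\mapsto\lambda(ux))$, is injective on invariants and hence injective. So
$E$ is Artinian. The cokernel is Artinian too, and by iteration $E$ has a resolution
by finite sums of copies of $\mathcal O$. This proves~(1).

Let $r=\dim\g$. The same embedding and the Poincar\'e--Birkhoff--Witt theorem give
$\dim E[n]\leq s\cdot\dim U\g/I^n\leq sn^r$ for an Artinian $E$. If $E$ is also
infinite-dimensional, the spaces $E[n]$ increase strictly, so $\dim E[n]\geq n$. Since
$E[n]^{\otimes p}\subset(E^{\otimes p})[pn]$, the latter space has dimension at least
$n^p$. For $p=r+1$ this violates the bound for Artinian modules, which proves~(2).
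\end{proof}

Now let $B=\Lambda W$ be a finite stage. By minimality $\Lambda W^1$ is a sub-cdga,
equal to $C^*(\g)$ for a finite-dimensional nilpotent Lie algebra $\g=(W^1)^*$. For a
$\g$-module $E$, we write $B\otimes E$ for the dg $B$-module
$B\otimes_{C^*(\g)}C^*(\g;E)$. Its cohomology in degree $0$ is $E^\g$. Filtering by
the degree in $\Lambda W^1$ gives a spectral sequence with second term
$H^a\big(\g;H^b(\Lambda W^{\geq2})\otimes E\big)$, where $\Lambda W^{\geq2}$ carries
the quotient differential. Lemma~\ref{artin} thus implies that
\begin{equation}\label{finite}
H(B\otimes E)\text{ has finite type if $E$ is Artinian.}
\end{equation}

\begin{proof}[Proof of Theorem~D]
It suffices to show that $H(\bM_m)$ has finite type for all $m$. Suppose not. Let $k$
be the least degree for which some $H^k(\bM_m)$ is infinite-dimensional, and fix such
an $m$. Then $k\geq1$. Put $B=M_m$, $H=H(\bM_m)$ and $U=H^k$.

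\smallskip\noindent{\it Step 1: for every $N\geq m$, the kernel of
$U\to H^k(\bM_N)$ is finite-dimensional.}
Let $J$ be the kernel of $\bM_m\to\bM_N$. Filter it by the degree in
$v_{m+1},\dots,v_N$. The quotients are the complexes
$\Lambda(v_{m+1},\dots,v_N)^a\otimes\bM_N$ with $a\geq1$. By the choice of $k$, the
space $H^k(J)$ is finite-dimensional, and it surjects onto the kernel in question.

\smallskip\noindent{\it Step 2: a small model of $M$ over $B$.}
As a graded algebra $M=B\otimes\bM_m$. Its differential is the tensor product
differential plus a $B$-linear perturbation that raises the $B$-degree. Choose a
contraction of $\bM_m$ onto $H$ and apply the homological perturbation lemma; the
series are finite in each total degree. We obtain a dg $B$-module structure on
$B\otimes H$ with
\[
d(H^j)\subset\bigoplus_{a\geq1}B^a\otimes H^{j+1-a},
\]
and a map of dg $B$-modules $B\otimes H\to M$ which, modulo $B^{>0}$, sends each class
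to a representing cocycle.

The component $H^j\to B^1\otimes H^j$ of $d$ is an action of $\g=(B^1)^*$. It is
induced by derivations of $\bM_m$ of degree $0$ which send each $v_n$ to a polynomial
in the earlier generators. Hence it is locally nilpotent. The subspace
$P=B\otimes H^{\leq k}$ is a dg submodule of $B\otimes H$.

\smallskip\noindent{\it Step 3: classes on a fibre power.}
By Lemma~\ref{artin}(2) there is a least $p\geq1$ such that $U^{\otimes p}$ is not
Artinian. The space $(U^{\otimes p})^\g$ is then infinite-dimensional. Consider the
$p$-th tensor power of $P$ over $B$,
\[
P^{[p]}=B\otimes(H^{\leq k})^{\otimes p},
\]
and filter it by the degree in $(H^{\leq k})^{\otimes p}$. The top quotient is
$B\otimes U^{\otimes p}$, with $U^{\otimes p}$ in degree $kp$. Let $P'$ be the kernel
of the projection onto it. Then $P'$ has a finite filtration whose quotients are
finite sums of shifts of modules $B\otimes E\otimes U^{\otimes j}$, with $E$
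finite-dimensional and $j<p$. By \eqref{finite} and the choice of $p$, the cohomology
of $P'$ has finite type. The exact sequence
\[
H^{kp}(P^{[p]})\longrightarrow(U^{\otimes p})^\g\longrightarrow H^{kp+1}(P')
\]
shows that the image $Z$ of the first map is infinite-dimensional.

\smallskip\noindent{\it Step 4: the contradiction.}
Take $N$ from Proposition~\ref{vanishing} for $e=kp$. Then the composite
\[
H^{kp}(P^{[p]})\longrightarrow H^{kp}(M\otimes_B\dots\otimes_BM)
\longrightarrow H^{kp}(\bM_N^{\,\otimes p})
\]
is zero. In degree $kp$ the complex $P'$ lies in $B^{>0}P^{[p]}$, which maps to zero
in $\bM_N^{\,\otimes p}$. By the K\"unneth formula, $Z$ therefore lies in the kernel
of $U^{\otimes p}\to H^k(\bM_N)^{\otimes p}$. By Step~1 and local nilpotence, the
kernel of $U\to H^k(\bM_N)$ lies in a finite-dimensional submodule $U_0$. Thus
\[
Z\subset\sum_{i=0}^{p-1}U^{\otimes i}\otimes U_0\otimes U^{\otimes(p-1-i)}.
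\]
The right-hand side is Artinian by the choice of $p$. But $Z$ is an
infinite-dimensional space of invariants, contrary to Lemma~\ref{artin}(1).
\end{proof}

\section{Proofs of Theorem~C and of the corollaries}
\label{proofC}

In this section $M=(\Lambda V,d)$ is an arbitrary minimal Sullivan algebra, and
$L=(V^1)^*$ is the complete Lie algebra defined by $d:V^1\to\Lambda^2V^1$. Recall that
$\pi_1F(M)$ is $L$ with the Campbell--Hausdorff product, and that it is the Malcev
completion of $\pi_1Y$ when $M$ is the minimal model of a space $Y$ with
$b_1(Y)<\infty$; see \cite{FHT2} and \cite[\S\S3--4]{FH}. A finite-dimensional
nilpotent Lie algebra and the associated group have the same derived length. So $L$
is solvable if either of these fundamental groups is.

Part~(2) of the next lemma is known, see \cite{Zh}; we include the short proof.

\begin{lemma}\label{betti}\
\begin{enumerate}
\item If $H^j(M)$ is finite-dimensional for $j<n$, then $V^{<n}$ has countable
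dimension.
\item If $M\to\Omega F(M)$ is a quasi-isomorphism, then $H(M)$ has finite type.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $V^j$ is exhausted by the subspaces $V^j(0)=0$ and
\[
V^j(i+1)=\{v\in V^j: dv\in\Lambda(V^{<j}\oplus V^j(i))\}.
\]
By minimality, the kernel of $d$ on $V^j$ embeds in $H^j(M)$. Statement~(1) follows by
induction on $j$ and $i$.

For (2), put $X=F(M)$ and suppose that $n$ is the least degree in which
$H^n(M)\cong H_n(X)^*$ is infinite-dimensional. Its dimension $\kappa$ is then
uncountable. By (1), the kernel of the linear part $H^n(M)\to V^n$ has countable
dimension, so its image $W$ has dimension $\kappa$. Let $f\in(V^n)^*$, and let
$\omega$ be a volume form on $\Delta^n/\partial\Delta^n$. Sending $v\in V^n$ to
$f(v)\omega$ and the other generators to $0$ defines a cdga map, and so a spherical
class in $H_n(X)$. Its pairing with $H^n(M)$ is given by $f|_W$. Hence
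$\dim H_n(X)\geq\dim W^*>\kappa$, which is absurd.
\end{proof}

\begin{proposition}\label{finitetype}
Assume that the fibre of every finite stage of $M$ has cohomology of finite type. If
$L$ is solvable, or if $\dim H^i(M)\leq1$ for some $i\geq1$, then $M$ has finite type.
\end{proposition}

\begin{proof}
It suffices to show that $V^1$ is finite-dimensional. For then $\Lambda V^1$ is a
finite stage. Its fibre $\Lambda V^{\geq2}$ is a simply connected minimal algebra with
cohomology of finite type, and so it has finite type \cite[\S12]{FHT}.

A closed ideal $\mathfrak a\subset L$ of finite codimension determines a finite stage
generated by its annihilator in $V^1$. The first cohomology of its fibre is the
continuous dual of $\mathfrak a/\overline{[\mathfrak a,\mathfrak a]}$. By induction,
all terms of the closed derived series of $L$ have finite codimension. This settles
the solvable case.

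Suppose now that $V^1$ is infinite-dimensional, and fix $i\geq1$. Choose
$v_1,\dots,v_{i+1}\in V^1$, linearly independent, with
$dv_j\in\Lambda(v_1,\dots,v_{j-1})$. Let $\bM_j$ be the fibre of
$\Lambda(v_1,\dots,v_j)$. The exact sequence
$0\to v_j\bM_j\to\bM_{j-1}\to\bM_j\to0$ gives the Wang sequence
\[
H^{a-1}(\bM_j)\xrightarrow{\theta}H^{a-1}(\bM_j)\longrightarrow H^a(\bM_{j-1})
\longrightarrow H^a(\bM_j)\xrightarrow{\theta}H^a(\bM_j).
\]
The operator $\theta$ is locally nilpotent, as in Step~2 above, and acts on
finite-dimensional spaces. Let $k_j^a$ be the dimension of its kernel on
$H^a(\bM_j)$, which is also that of its cokernel. Then
\begin{equation}\label{wang}
\dim H^a(\bM_{j-1})=k_j^{a-1}+k_j^a,\quad\text{and}\quad
k_j^a>0\ \text{ if }\ H^a(\bM_j)\ne0.
\end{equation}
Starting from $H^0(\bM_{i+1})=\Q$, descending induction on $j$ shows that
$H^a(\bM_j)\ne0$ for $0\leq a\leq i+1-j$. Hence
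$\dim H^i(M)=k_1^{i-1}+k_1^i\geq2$. As $i$ was arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~C]
Admissible spaces are reflexive by (R1) and Proposition~\ref{components}. By the same
proposition, it remains to treat a connected reflexive $X$. Let $M$ be its minimal
model. Then $X\to F(M)$ is a weak equivalence, so $M\to\Omega F(M)$ is a
quasi-isomorphism. By Lemma~\ref{betti}, $M$ has countable dimension and $H_*(F(M))$
has finite type. Theorem~D and Proposition~\ref{finitetype} show that $M$ has finite
type. By (R1), $X\simeq F(M)$ is nilpotent, rational and of finite type.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{good}]
Let $M$ be the minimal model of $Y$. It has countable dimension by
Lemma~\ref{betti}(1), and $\Q_\infty Y\simeq F(M)$ by (R5). If $M$ has finite type,
then $Y$ is $\Q$-good by (R1). Otherwise, Theorem~D and
Proposition~\ref{finitetype} show that some $H_q(F(M))$ has uncountable dimension. As
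$H_q(Y)$ is finite-dimensional, $Y$ is then $\Q$-bad.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{euler}]
Suppose that the complex is $\Q$-good, and let $v_1\in V^1$ be a non-zero cocycle in
its minimal model. By (R5) and Theorem~D, formula \eqref{wang} applies with $j=1$ and
gives $b_a=k_1^{a-1}+k_1^a$. Thus $k_1^a=0$ for large $a$, and
$\sum_a(-1)^ab_a=0$.
\end{proof}

\begin{rem}\label{open}
We expect every reflexive space to be admissible. By Lemma~\ref{betti}, Theorem~D and
Proposition~\ref{finitetype}, a connected counterexample would be the realization of
a minimal algebra with the following properties: $L$ is infinite-dimensional and not
solvable, all Betti numbers in positive degrees are at least $2$, and the fibres of
all finite stages have cohomology of finite type. Such algebras exist. By
Goncharova's theorem \cite{Gon}, the Lie algebras $t^{k+1}\Q[[t]]\,\partial_t$,
$k\geq1$, have continuous cohomology of finite type, and for $k=1$ it is
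two-dimensional in every positive degree. The continuous cochain algebra for $k=1$ is
therefore an example. It shows that the bound $1$ in Proposition~\ref{finitetype}
cannot be raised. Our method does not decide whether its realization is reflexive.
\end{rem}

\end{document}
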